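\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bv}{{\bf v}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Quadratic band degeneracies on the square lattice:\\ a short proof and the sharp normal form}
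\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a real, $\Z^2$-periodic potential which is invariant under rotation by $\pi/2$. Keller, Marzuola, Osting and Weinstein gave conditions under which two dispersion surfaces of $-\Delta+V$ touch quadratically at the corners of the Brillouin zone, together with a local normal form. We give a short proof of their theorem, after a necessary correction to its statement.
\begin{enumerate}
\item Both surfaces are read off from one equation, solved by the implicit function theorem. Uniqueness of the solution supplies the symmetries, at all orders simultaneously.
\item The normal form as originally printed is false: two quartic terms are missing. We prove it with these terms restored, and show by an explicit potential that neither can be left out.
\item For $-\Delta+\eps V$, under a condition on two Fourier coefficients, we verify the hypotheses for all $\eps$ outside a discrete set.
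\end{enumerate}
\end{abstract}

\section{Introduction}

The point symmetries of a crystal can force two of its dispersion surfaces to meet, and the shape of the contact governs the motion of wave-packets concentrated near it. For honeycomb potentials the contact is conical \cite{FW,BC}. The square lattice was treated by Keller, Marzuola, Osting and Weinstein. Their main theorem \cite[Theorem 4.1]{KMOW} concerns a double eigenvalue $\mu_S$ at the quasi-momentum $\bM=(\pi,\pi)$. It asserts that the two surfaces through this point satisfy
\begin{equation}\label{printed}
\mu_\pm(\bM+\kappa)-\mu_S=(1-\alpha)|\kappa|^2+\sQ_6(\kappa)\pm\sqrt{|q(\kappa)|^2+\sQ_8(\kappa)},
\end{equation}
where $q(\kappa)=\gamma(\kappa_1^2-\kappa_2^2)+2\beta\kappa_1\kappa_2$, and $\sQ_n=\cO(|\kappa|^n)$ is analytic and invariant under rotation by $\pi/2$.

The purpose of this article is to give a simpler proof. The statement must first be repaired, because \emph{with these remainder bounds, \eqref{printed} is false}. It fails for $V=2\eps(\cos2\pi x_1+\cos2\pi x_2)$ and all small $\eps\ne0$. The repair is to insert one quartic form outside the square root and one inside it. The hypotheses, the constants $\alpha,\beta,\gamma$, and the analyticity, invariance and order of $\sQ_6$ and $\sQ_8$ all stay as in \cite{KMOW}.

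\subsection{Background from Floquet--Bloch theory}\label{sec:FB}

For $\bk\in\R^2$ let $L^2_\bk$ be the space of $f\in L^2_{\rm loc}(\R^2)$ with $f(\bx+\bv)=e^{i\bk\cdot\bv}f(\bx)$ for all $\bv\in\Z^2$. Its inner product is $\ip fg=\int_{[0,1]^2}\overline fg$. Put $H^2_\bk=L^2_\bk\cap H^2_{\rm loc}$. If $V$ is real, bounded and $\Z^2$-periodic, then $H=-\Delta+V$ is self-adjoint in $L^2_\bk$, with domain $H^2_\bk$ and compact resolvent. Its eigenvalues
\[ \mu_1(\bk)\le\mu_2(\bk)\le\cdots, \]
repeated according to multiplicity, are continuous and $2\pi\Z^2$-periodic in $\bk$; see \cite{RS4,Ku}. Their graphs are the dispersion surfaces. The four corners of the Brillouin zone $[-\pi,\pi]^2$ are congruent modulo $2\pi\Z^2$, so it suffices to work near $\bM$.

\subsection{Overview of results}

\begin{enumerate}
\item {\it Theorem \ref{main}:} Under the hypotheses of \cite[Theorem 4.1]{KMOW}, the normal form holds with the two quartic forms inserted. In particular,
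\[ \mu_\pm(\bM+\kappa)-\mu_S=(1-\alpha)|\kappa|^2\pm|q(\kappa)|+\cO(|\kappa|^4). \]
Corollary \ref{reflection} treats potentials which are also reflection invariant.
\item {\it Theorems \ref{weak} and \ref{generic}:} For $-\Delta+\eps V$, under a condition on two Fourier coefficients of $V$, the hypotheses hold for small $\eps\ne0$ and then for all $\eps$ outside a discrete set.
\item {\it Proposition \ref{counter}:} Neither quartic form can be omitted.
\end{enumerate}

\subsection{Earlier work; what is simplified}

The proof in \cite{KMOW} follows the strategy of \cite{FW}. A Lyapunov--Schmidt reduction gives a $2\times2$ matrix which depends on the unknown energy. Its entries are simplified by a sequence of symmetry lemmas. The zeros of its determinant are then counted by Rouch\'e's theorem and shown to have analytic symmetric functions by residue calculations. Later studies of quadratic degeneracies for Schr\"odinger operators, by Chaban and Weinstein \cite{CW}, Drouot and Lyman \cite{DL}, and Lyman and Weinstein \cite{LW}, also pass through an energy-dependent Schur complement. The form of the leading terms had been obtained formally by Chong, Wen and Solja\v{c}i\'c \cite{CWS}. A photonic counterpart is given in \cite{GLNS}.

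We solve for the invariant plane of the two eigenvalues, so the energy never appears as a parameter. By the antiunitary symmetry $\cJ f(\bx)=\overline{f(-\bx)}$, this plane is spanned by one function $\Psi$ and its image $\cJ\Psi$, and the problem becomes the single equation \eqref{key}. The dispersion relations are then the roots of an explicit quadratic polynomial. There are no zeros to count and no contour integrals to estimate, and rotating the equation once replaces the symmetry lemmas.

The ingredients are classical. Reduction to a non-Hermitian matrix independent of the energy is due to C.~Bloch \cite{Bl}; see Stewart \cite{St} for the nonlinear equation of an invariant subspace. Deducing symmetry from uniqueness is standard in bifurcation theory \cite{GS}. Berkolaiko and Comech \cite{BC} used symmetry systematically to simplify the honeycomb theory. In Sections \ref{sec:weak} and \ref{sec:generic} we follow Drouot and Lyman \cite{DL} in using Rellich's theorem.

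References to \cite{KMOW} are to the revised arXiv version, in which Corollary 4.2 has been corrected. We do not know whether the failure of \eqref{printed} has been noticed before.

\subsection{Outline and notation}

Section \ref{sec:sym} records the symmetries. Section \ref{sec:main} states and proves the main theorem, and does not depend on the later sections. Sections \ref{sec:weak} and \ref{sec:generic} treat weak and generic coupling. Appendix \ref{app} contains the counterexample. No result of \cite{KMOW} is used.

We write $\D_l=\D/\D x_l$. ``Analytic'' means real-analytic, and a ``form'' is a homogeneous polynomial in $\kappa\in\R^2$. A set $Z\subset\R$ is called discrete if it has finitely many points in each bounded interval.

\section{Admissible Potentials and the Symmetries of $L^2_\bM$}\label{sec:sym}

Let $R(x_1,x_2)=(x_2,-x_1)$ be the clockwise rotation by $\pi/2$, and let $\rho(x_1,x_2)=(x_2,x_1)$.

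\begin{defn}
A potential $V$ is admissible if it is smooth, real, $\Z^2$-periodic and satisfies $V\circ R=V$. It is reflection invariant if also $V\circ\rho=V$.
\end{defn}

As in \cite{KMOW}, the center of rotation is taken to be the origin. An admissible potential is even, since $R^2=-I$. Define
\[ \cR f(\bx)=f(R^{-1}\bx),\qquad \cJ f(\bx)=\overline{f(-\bx)},\qquad D_\kappa=-2i\kappa\cdot\nabla\quad(\kappa\in\R^2). \]
The plane waves $e_\xi=e^{i\xi\cdot\bx}$, $\xi\in\bM+2\pi\Z^2$, are an orthonormal basis of $L^2_\bM$, and
\[ \cR e_\xi=e_{R\xi},\qquad \cJ e_\xi=e_\xi,\qquad D_\kappa e_\xi=2(\kappa\cdot\xi)\,e_\xi . \]
Thus, on $L^2_\bM$, the operator $\cR$ is unitary, $\cJ$ is an antiunitary involution, $D_\kappa$ is symmetric, and
\begin{equation}\label{comm}
\cJ\cR=\cR\cJ,\qquad \cJ D_\kappa=D_\kappa\cJ,\qquad \cR D_\kappa=D_{R\kappa}\cR .
\end{equation}
Both $\cR$ and $\cJ$ commute with $H$ when $V$ is admissible. They preserve $\|f\|_{H^2}=\|f\|+\|\Delta f\|$, which we use as the norm of $H^2_\bM$.

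Since $\cR^4=I$, the space $L^2_\bM$ is the orthogonal sum of the $H$-invariant subspaces
\[ L^2_{\bM,\sigma}=\ker(\cR-\sigma),\qquad \sigma=\pm1,\pm i . \]
The map $\cJ$ exchanges $L^2_{\bM,i}$ and $L^2_{\bM,-i}$. Finally, conjugation by $e^{i\kappa\cdot\bx}$ shows that
\begin{equation}\label{conj}
\text{the numbers $\mu_n(\bM+\kappa)$ are the eigenvalues of $H+D_\kappa+|\kappa|^2$ in $L^2_\bM$.}
\end{equation}

\section{A Double $L^2_\bM$ Eigenvalue Gives Quadratically Touching Surfaces}\label{sec:main}

The hypotheses are those of \cite[Theorem 4.1]{KMOW}:
\begin{enumerate}
\item[(H1)] $\mu_S$ is a simple eigenvalue of $H$ in $L^2_{\bM,i}$, with normalized eigenfunction $\Phi_1$.
\item[(H2)] $\mu_S$ is a simple eigenvalue of $H$ in $L^2_{\bM,-i}$, with eigenfunction $\Phi_2=\cJ\Phi_1$.
\item[(H3)] $H-\mu_S$ has trivial kernel in $L^2_{\bM,1}$ and in $L^2_{\bM,-1}$.
\end{enumerate}
Put $L=H-\mu_S$. Its kernel $\cE\subset L^2_\bM$ has the orthonormal basis $\Phi_1,\Phi_2$, and $L:\cE^\perp\cap H^2_\bM\to\cE^\perp$ is an isomorphism. Let $G$ be its inverse, extended by zero on $\cE$, and set
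\begin{equation}\label{abg}
\alpha=4\ip{\D_1\Phi_1}{G\D_1\Phi_1},\qquad
\beta=4\ip{\D_1\Phi_1}{G\D_2\Phi_2},\qquad
\gamma=4\ip{\D_1\Phi_1}{G\D_1\Phi_2}.
\end{equation}
Since $G$ is self-adjoint, $\alpha$ is real. Let $\mu_-\le\mu_+$ be the two consecutive dispersion relations which equal $\mu_S$ at $\bM$.

\begin{thm}\label{main}
Let $V$ be admissible and assume (H1)--(H3). Put $q(\kappa)=\gamma(\kappa_1^2-\kappa_2^2)+2\beta\kappa_1\kappa_2$. Then, for all sufficiently small $\kappa\in\R^2$,
\begin{equation}\label{nf}
\mu_\pm(\bM+\kappa)-\mu_S=(1-\alpha)|\kappa|^2+p_4(\kappa)+\sQ_6(\kappa)\pm\sqrt{|q(\kappa)+q_4(\kappa)|^2+\sQ_8(\kappa)} .
\end{equation}
Here $p_4$ is a real quartic form with $p_4\circ R=p_4$, and $q_4$ is a complex quartic form with $q_4\circ R=-q_4$. The functions $\sQ_6=\cO(|\kappa|^6)$ and $\sQ_8=\cO(|\kappa|^8)$ are real-valued, analytic and invariant under $R$. In particular,
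\begin{equation}\label{uniform}
\mu_\pm(\bM+\kappa)-\mu_S=(1-\alpha)|\kappa|^2\pm|q(\kappa)|+\cO(|\kappa|^4).
\end{equation}
\end{thm}

\begin{cor}\label{reflection}
Suppose that $V$ is also reflection invariant. Then the phase of $\Phi_1$ can be chosen so that $\beta\in\R$ and $\gamma=i\tilde\gamma$ with $\tilde\gamma\in\R$. Hence
\[ |q(\kappa)|^2=\tilde\gamma^2(\kappa_1^2-\kappa_2^2)^2+4\beta^2\kappa_1^2\kappa_2^2 . \]
Moreover $p_4$, $|q+q_4|^2$, $\sQ_6$ and $\sQ_8$ are invariant under $\rho$.
\end{cor}

\begin{remark}
Compare the sum and the squared difference of the two branches in \eqref{printed} and in \eqref{nf}. One sees that \eqref{printed} holds exactly when $p_4\equiv0$ and $\re(\overline q\,q_4)\equiv0$. In general it holds with remainders of orders $4$ and $6$ in place of $6$ and $8$. The discrepancy arises in \cite[Section 4.3]{KMOW}. There a quantity of size $\cO(\kappa_{\max}^4)$ on the contour of integration is bounded below by a multiple of $\kappa_{\max}^2$.
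\end{remark}

\subsection{Proof of Theorem \ref{main}}

We use the analytic implicit function theorem \cite[Section 4.5]{BT}. Let $X,Y$ be real Banach spaces and let $F:X\times\R^2\to Y$ be analytic. Suppose that $F(0,0)=0$ and that the derivative of $F(\cdot,0)$ at $0$ is an isomorphism. Then there is $r>0$ such that, for all small $\kappa$, the map $F(\cdot,\kappa)$ has exactly one zero of norm less than $r$. This zero is an analytic function of $\kappa$.

\subsubsection{Reduction to a single equation}

\begin{prop}\label{reduce}
There is $r>0$ such that, for all small $\kappa$, the equation
\begin{equation}\label{key}
(L+D_\kappa)\Psi=a\,\Psi+\overline b\,\cJ\Psi,\qquad \Psi=\Phi_1+w,
\end{equation}
has exactly one solution $(w,a,b)\in(\cE^\perp\cap H^2_\bM)\times\C^2$ with $\|w\|_{H^2}+|a|+|b|<r$. The solution is analytic in $\kappa$ and vanishes at $\kappa=0$. Moreover,
\begin{equation}\label{exact}
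\mu_\pm(\bM+\kappa)-\mu_S=|\kappa|^2+\re a\pm\sqrt{|b|^2-(\im a)^2}.
\end{equation}
\end{prop}

\begin{proof}
Regard $X=(\cE^\perp\cap H^2_\bM)\times\C^2$ and $Y=L^2_\bM$ as real Banach spaces. The difference of the two sides of \eqref{key} is a continuous quadratic polynomial map $X\times\R^2\to Y$ which vanishes at the origin. Its derivative there with respect to $(w,a,b)$ is
\[ (w,a,b)\mapsto Lw-a\Phi_1-\overline b\,\Phi_2 . \]
This is an isomorphism, because $Y=\cE^\perp\oplus\cE$. The implicit function theorem gives the solution.

Applying $\cJ$ to \eqref{key} gives $(L+D_\kappa)\cJ\Psi=b\,\Psi+\overline a\,\cJ\Psi$. The functions $\Psi$ and $\cJ\Psi$ are independent, since their projections to $\cE$ are $\Phi_1$ and $\Phi_2$. They therefore span a plane on which the symmetric operator $L+D_\kappa$ acts by the matrix
\[ \begin{pmatrix}a&b\\ \overline b&\overline a\end{pmatrix}. \]
So the eigenvalues $\re a\pm\sqrt{|b|^2-(\im a)^2}$ of this matrix are real, and are two eigenvalues of $L+D_\kappa$, counted with multiplicity. They tend to $0$ with $\kappa$. By continuity, all dispersion relations other than $\mu_\pm$ stay away from $\mu_S$ near $\bM$. Hence \eqref{conj} gives \eqref{exact}.
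\end{proof}

\subsubsection{Rotation symmetry removes all odd orders}

Let $\Psi$ solve \eqref{key} and put $\widetilde\Psi=-i\cR\Psi$. Then $\widetilde\Psi=\Phi_1-i\cR w$ with $\cR w\in\cE^\perp$, and $\cJ\widetilde\Psi=i\cR\cJ\Psi$. Applying $-i\cR$ to \eqref{key} and using \eqref{comm}, we get
\[ (L+D_{R\kappa})\widetilde\Psi=a\,\widetilde\Psi-\overline b\,\cJ\widetilde\Psi . \]
Thus $(-i\cR w,a,-b)$ is a solution at $R\kappa$, with the same norm as $(w,a,b)$. By uniqueness,
\begin{equation}\label{rot}
a(R\kappa)=a(\kappa),\qquad b(R\kappa)=-b(\kappa).
\end{equation}
Since $R^2=-I$, both $a$ and $b$ are even. Write $w_n,a_n,b_n$ for the terms of degree $n$ in the Taylor series of $w,a,b$. Then
\begin{equation}\label{even}
a=a_2+a_4+\cO(|\kappa|^6),\qquad b=b_2+b_4+\cO(|\kappa|^6),
\end{equation}
and each $a_n$ and $b_n$ satisfies \eqref{rot}.

\subsubsection{The quadratic terms}

The terms of degrees one and two in \eqref{key} are
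\[ Lw_1+D_\kappa\Phi_1=0,\qquad Lw_2+D_\kappa w_1=a_2\Phi_1+\overline{b_2}\,\Phi_2 . \]
The first equation gives $w_1=-GD_\kappa\Phi_1$. Pairing the second with $\Phi_1$ and $\Phi_2$ gives
\begin{equation}\label{second}
a_2=-\ip{D_\kappa\Phi_1}{GD_\kappa\Phi_1},\qquad b_2=-\ip{D_\kappa\Phi_1}{GD_\kappa\Phi_2}.
\end{equation}
The quadratic forms are spanned by $|\kappa|^2$, which $R$ fixes, and by $\kappa_1^2-\kappa_2^2$ and $\kappa_1\kappa_2$, whose signs $R$ reverses. By \eqref{rot}, $a_2$ is a multiple of the first, and $b_2$ is a combination of the other two.

The coefficients of $\kappa_1^2$ in \eqref{second} are $-\alpha$ and $-\gamma$. The coefficient of $\kappa_1\kappa_2$ in $b_2$ is $-\beta-4\ip{\D_2\Phi_1}{G\D_1\Phi_2}$. Now $\ip fg=\ip{\cJ g}{\cJ f}$, and $\cJ$ commutes with $G$ and anticommutes with $\D_l$. So $4\ip{\D_2\Phi_1}{G\D_1\Phi_2}=4\ip{G\D_1\Phi_1}{\D_2\Phi_2}=\beta$. Therefore
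\begin{equation}\label{lead}
a_2=-\alpha|\kappa|^2,\qquad b_2=-q .
\end{equation}

\subsubsection{The normal form}

Define
\begin{equation}\label{defs}
p_4=\re a_4,\qquad q_4=-b_4,\qquad \sQ_6=\re(a-a_2-a_4),\qquad \sQ_8=|b|^2-|b_2+b_4|^2-(\im a)^2 .
\end{equation}
With \eqref{lead}, formula \eqref{exact} is now exactly \eqref{nf}. These functions are analytic, and have the stated symmetries by \eqref{rot}. By \eqref{even}, $\sQ_6=\cO(|\kappa|^6)$ and $|b|^2-|b_2+b_4|^2=\cO(|\kappa|^8)$. Since $a_2$ is real, $\im a=\cO(|\kappa|^4)$, and so $\sQ_8=\cO(|\kappa|^8)$. Finally, the square root in \eqref{nf} differs from $|q+q_4|$ by at most $|\sQ_8|^{1/2}$, which gives \eqref{uniform}. \qed

\subsection{Reflection invariant potentials; proof of Corollary \ref{reflection}}

Let $\cS f=f\circ\rho$. This unitary involution of $L^2_\bM$ commutes with $H$ and $\cJ$, and satisfies $\cR\cS=\cS\cR^{-1}$ and $\cS D_\kappa=D_{\rho\kappa}\cS$. Hence $\cS\cJ\Phi_1\in\cE\cap L^2_{\bM,i}$, so $\cS\cJ\Phi_1=e^{i\theta}\Phi_1$ for some real $\theta$. After replacing $\Phi_1$ by $e^{i\theta/2}\Phi_1$, we have $\cS\cJ\Phi_1=\Phi_1$.

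Applying $\cS\cJ$ to \eqref{key} shows that $(\cS\cJ w,\overline a,\overline b)$ is a solution at $\rho\kappa$. By uniqueness, $a\circ\rho=\overline a$ and $b\circ\rho=\overline b$. In degree two this gives $q\circ\rho=\overline q$, that is, $\gamma=-\overline\gamma$ and $\beta=\overline\beta$. The remaining assertions follow from \eqref{defs}. \qed

\section{Degeneracies at Weak Coupling}\label{sec:weak}

Let $H^\eps=-\Delta+\eps V$, with $V$ admissible and $\eps\in\R$. The Fourier coefficients $V_{mn}=\int_{[0,1]^2}Ve^{-2\pi i(mx_1+nx_2)}\,d\bx$ are real and satisfy $V_{m,n}=V_{-n,m}$. In this section and the next we assume, as in \cite[Theorem 5.3]{KMOW}, that
\begin{equation}\label{nondeg}
V_{11}\ne\pm V_{01}.
\end{equation}

\begin{thm}\label{weak}
For small $\eps\ne0$, the four lowest eigenvalues of $H^\eps$ in $L^2_\bM$ are a double eigenvalue $\mu_S^\eps$ satisfying (H1)--(H3), and one eigenvalue $\mu^\eps_{\pm1}$ in each of $L^2_{\bM,\pm1}$. They have the expansions
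\[ \mu_S^\eps=2\pi^2+\eps(V_{00}-V_{11})+\cO(\eps^2),\qquad
\mu^\eps_{\pm1}=2\pi^2+\eps(V_{00}\pm2V_{01}+V_{11})+\cO(\eps^2). \]
For a suitable phase of $\Phi_1^\eps$,
\begin{equation}\label{coeffs}
\alpha^\eps,\ \beta^\eps=\frac{2\pi^2}{\eps}\,\frac{V_{11}}{V_{11}^2-V_{01}^2}+\cO(1),\qquad
\gamma^\eps=-\frac{2\pi^2 i}{\eps}\,\frac{V_{01}}{V_{11}^2-V_{01}^2}+\cO(1).
\end{equation}
\end{thm}

In \cite[Corollary 5.4]{KMOW} the constant is $32\pi^2$, because the inner products are evaluated there with eigenfunctions of norm $2$.

\begin{proof}
Rellich's theorem \cite[Theorem VII.3.9]{Ka} applies to $T+\eps B$, where $T$ is self-adjoint with compact resolvent and $B$ is bounded and self-adjoint. It provides a complete orthonormal family of eigenvectors which, with their eigenvalues, are analytic in $\eps\in\R$. We apply it in $L^2_{\bM,\sigma}$ for $\sigma=1,-1,i$, and use $\cJ$ to obtain the branches for $\sigma=-i$.

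Each branch $(\lambda,u)$ satisfies $\lambda'=\ip u{Vu}$, and hence
\begin{equation}\label{lip}
|\lambda(\eps)-\lambda(0)|\le|\eps|\,\|V\|_\infty .
\end{equation}
The identity $u=(-\Delta)^{-1}(\lambda-\eps V)u$ shows that $u$ is analytic with values in $H^2_\bM$.

The lowest eigenvalue of $-\Delta$ in $L^2_\bM$ is $2\pi^2$, and the next is $10\pi^2$. The eigenspace of $2\pi^2$ has the orthonormal basis
\[ u_\sigma=\frac12\sum_{j=0}^3\sigma^{-j}e_{R^j\bM}\in L^2_{\bM,\sigma},\qquad \sigma=\pm1,\pm i . \]
Let $(\mu^\eps_\sigma,u^\eps_\sigma)$ be the branch starting at $(2\pi^2,u_\sigma)$. Put $\mu_S^\eps=\mu^\eps_{\pm i}$, $\Phi_1^\eps=u_i^\eps$ and $\Phi_2^\eps=u_{-i}^\eps=\cJ\Phi_1^\eps$. The inner product $\ip{e_{R^j\bM}}{Ve_{R^l\bM}}$ equals $V_{00},V_{01},V_{11},V_{01}$ when $j-l\equiv0,1,2,3 \pmod 4$. So
\[ \ip{u_\sigma}{Vu_\sigma}=V_{00}+(\sigma+\sigma^{-1})V_{01}+\sigma^2V_{11}. \]
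This gives the eigenvalue expansions, and
\begin{equation}\label{split}
\mu^\eps_{\pm1}-\mu_S^\eps=2\eps(V_{11}\pm V_{01})+\cO(\eps^2).
\end{equation}
By \eqref{lip}, all other branches stay above $9\pi^2$ for small $\eps$. With \eqref{nondeg}, this proves (H1)--(H3).

The operator $\cR^2$ is $f(\bx)\mapsto f(-\bx)$. Thus $\Phi_j^\eps$ is odd, and $\D_l\Phi_j^\eps$ lies in the even subspace $L^2_{\bM,1}\oplus L^2_{\bM,-1}$. On that subspace,
\[ G^\eps=\sum_\pm\frac{\ip{u^\eps_{\pm1}}{\cdot\,}\,u^\eps_{\pm1}}{\mu^\eps_{\pm1}-\mu^\eps_S}+\cO(1) \]
in operator norm. From $\D_le_\xi=i\xi_le_\xi$ we find
\[ \ip{u_{\pm1}}{\D_1u_i}=\ip{u_{\pm1}}{\D_2u_{-i}}=\tfrac\pi2(i\pm1),\qquad \ip{u_{\pm1}}{\D_1u_{-i}}=\tfrac\pi2(i\mp1). \]
Substituting these values and \eqref{split} in \eqref{abg} gives
\[ \alpha^\eps,\ \beta^\eps=\frac{\pi^2}\eps\sum_\pm\frac1{V_{11}\pm V_{01}}+\cO(1),\qquad
\gamma^\eps=\frac{i\pi^2}\eps\sum_\pm\frac{\pm1}{V_{11}\pm V_{01}}+\cO(1), \]
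which is \eqref{coeffs}.
\end{proof}

\section{Degeneracies at Generic Coupling}\label{sec:generic}

The branches $\mu_S^\eps$ and $\Phi_j^\eps$ are defined for all real $\eps$. The next result corresponds to \cite[Theorem 6.1]{KMOW}, whose proof is only sketched there.

\begin{thm}\label{generic}
Assume \eqref{nondeg}. There is a discrete set $Z\subset\R$ such that $H^\eps$ and $\mu_S^\eps$ satisfy (H1)--(H3) for all $\eps\notin Z$. It can be chosen so that, for $\eps\notin Z$, we have $\alpha^\eps\beta^\eps\ne0$ if $V_{11}\ne0$, and $\gamma^\eps\ne0$ if $V_{01}\ne0$.
\end{thm}

\begin{proof}
Let $\lambda$ be any branch other than $\mu^\eps_{\pm i}$. At $\eps=0$ it differs from $\mu_S^\eps$ either in value or, by \eqref{split}, in slope. Both are analytic, so they agree only on a discrete set. The values $\lambda(0)$ tend to infinity. By \eqref{lip}, only finitely many branches can therefore meet $\mu_S^\eps$ over a bounded interval. Hence the set $Z_0$ of all such meetings is discrete, and (H1)--(H3) hold outside it.

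On the even subspace, for $\eps\notin Z_0$,
\[ G^\eps=(-\Delta)^{-1}(I+K(\eps))^{-1},\qquad K(\eps)=(\eps V-\mu_S^\eps)(-\Delta)^{-1}. \]
The operators $K(\eps)$ are compact, and are holomorphic in a connected complex neighborhood of $\R$. For such a family, if $I+K$ is invertible at one point, then its inverse is meromorphic; this is the analytic Fredholm theorem \cite[Theorem VI.14]{RS1}.

By \eqref{abg}, near any $\eps_0\in\R$ each of $\alpha^\eps,\beta^\eps,\gamma^\eps$ is thus an analytic function divided by a power of $\eps-\eps_0$. Each therefore vanishes identically or has a discrete zero set. In the stated cases, \eqref{coeffs} excludes the first alternative. Adjoining these zero sets to $Z_0$ gives $Z$.
\end{proof}

\appendix
\section{The quartic terms cannot be omitted}\label{app}

\begin{prop}\label{counter}
Let $V=2\cos2\pi x_1+2\cos2\pi x_2$, and let $\eps\ne0$ be small. Then $H^\eps$ and $\mu_S^\eps$ satisfy (H1)--(H3). However, the Taylor series at $t=0$ of
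\[ (\mu_++\mu_-)(\bM+(t,0))\qquad\text{and}\qquad(\mu_+-\mu_-)^2(\bM+(t,0)) \]
contain, respectively, a nonzero $t^4$ term and a nonzero $t^6$ term. Hence $p_4\not\equiv0$ and $\re(\overline q\,q_4)\not\equiv0$, and \eqref{printed} fails.
\end{prop}

\begin{proof}
Here $V_{00}=V_{11}=0$ and $V_{01}=1$, so Theorem \ref{weak} gives (H1)--(H3). Let $\lambda_1(t)\le\lambda_2(t)$ be the two lowest eigenvalues of
\[ -\frac{d^2}{dx^2}+2\eps\cos2\pi x\qquad\text{under the condition}\qquad f(x+1)=e^{i(\pi+t)}f(x). \]
They are even in $t$, by complex conjugation. Put $s=\lambda_1+\lambda_2$ and $g=\lambda_2-\lambda_1$.

\medskip\noindent{\it Separation of variables.}
For small $\kappa$, the four lowest eigenvalues of $H^\eps$ in $L^2_{\bM+\kappa}$ are $\lambda_j(\kappa_1)+\lambda_l(\kappa_2)$ with $j,l\in\{1,2\}$. Comparison with Theorem \ref{weak} at $\kappa=0$ gives $g(0)=2|\eps|+\cO(\eps^2)$ and $\mu_S^\eps=s(0)$. So at $\kappa=(t,0)$, with $t$ small, $\mu_+$ and $\mu_-$ are $\lambda_1(t)+\lambda_2(0)$ and $\lambda_2(t)+\lambda_1(0)$ in some order. Thus
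\begin{equation}\label{sep}
\mu_++\mu_-=s(t)+s(0),\qquad(\mu_+-\mu_-)^2=\bigl(g(t)-g(0)\bigr)^2 .
\end{equation}

\medskip\noindent{\it Joint analyticity.}
The proof of Proposition \ref{reduce} applies unchanged to antiperiodic functions of one variable, with parameters $(t,\eps)$. Take $L=-d^2/dx^2-\pi^2$, whose kernel has the orthonormal basis $\Phi_1=(e^{i\pi x}+ie^{-i\pi x})/\sqrt2$, $\Phi_2=\cJ\Phi_1$. Replace $D_\kappa$ by $-2it\,d/dx+2\eps\cos2\pi x$, which is symmetric, linear in the parameters, and commutes with $\cJ$. We obtain
\[ s=2(\pi^2+t^2+\re a),\qquad g^2=4\bigl(|b|^2-(\im a)^2\bigr). \]
So $s$ and $g^2$ are analytic in $(t,\eps)$ near $(0,0)$.

\medskip\noindent{\it The sum.}
Fix a small $t\ne0$. At $\eps=0$ the two eigenvalues are the simple eigenvalues $\xi^2$, where $\xi=t\pm\pi$. Multiplication by $2\cos2\pi x$ couples the frequency $\xi$ only to $\xi\pm2\pi$, with matrix element $1$. Rayleigh--Schr\"odinger perturbation theory \cite[Section XII.1]{RS4} therefore gives no correction of order $\eps$, and the correction
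\[ \eps^2\sum_\pm\frac1{\xi^2-(\xi\pm2\pi)^2} \]
at second order. On adding the two eigenvalues, the terms which couple $t+\pi$ with $t-\pi$ cancel. The $\eps^2$ coefficient of $s$ is thus
\[ \frac1{(\pi+t)^2-(3\pi+t)^2}+\frac1{(\pi-t)^2-(3\pi-t)^2}=-\frac1{4\pi^2-t^2}. \]
By joint analyticity, the $t^4$ coefficient of $s$ is $-\eps^2/(2\pi)^6+\cO(\eps^3)$, which is nonzero.

\medskip\noindent{\it The difference.}
For fixed small $\eps\ne0$ we have $g(0)>0$, so $g=g_0+g_2t^2+g_4t^4+\cdots$ is analytic near $t=0$. The Taylor coefficients of $g^2$ are continuous in $\eps$, and $g^2=16\pi^2t^2$ at $\eps=0$. Hence, as $\eps\to0$,
\[ g_0\to0^+,\qquad 2g_0g_2\to16\pi^2,\qquad g_2^2+2g_0g_4\to0 . \]
It follows that $g_2\to+\infty$ and $g_4\to-\infty$. By \eqref{sep},
\[ (\mu_+-\mu_-)^2=g_2^2t^4+2g_2g_4t^6+\cO(t^8),\qquad g_2g_4\ne0 . \]
By \eqref{nf}, the two coefficients just found are $2p_4(1,0)$ and $8\re(\overline q\,q_4)(1,0)$. Formula \eqref{printed} would make both of them zero.
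\end{proof}

\begin{thebibliography}{KMOW}

\bibitem[BC]{BC} G.~Berkolaiko and A.~Comech. Symmetry and Dirac points in graphene spectrum. {\it J. Spectr. Theory} 8 (2018), 1099--1147.

\bibitem[Bl]{Bl} C.~Bloch. Sur la th\'eorie des perturbations des \'etats li\'es. {\it Nuclear Phys.} 6 (1958), 329--347.

\bibitem[BT]{BT} B.~Buffoni and J.~Toland. {\it Analytic Theory of Global Bifurcation}. Princeton University Press, 2003.

\bibitem[CW]{CW} J.~Chaban and M.~I.~Weinstein. Instability of quadratic band degeneracies and the emergence of Dirac points. arXiv:2404.05886.

\bibitem[CWS]{CWS} Y.~D.~Chong, X.-G.~Wen and M.~Solja\v{c}i\'c. Effective theory of quadratic degeneracies. {\it Phys. Rev. B} 77 (2008), 235125.

\bibitem[DL]{DL} A.~Drouot and C.~Lyman. Band spectrum singularities for Schr\"odinger operators. arXiv:2410.02092.

\bibitem[FW]{FW} C.~L.~Fefferman and M.~I.~Weinstein. Honeycomb lattice potentials and Dirac points. {\it J. Amer. Math. Soc.} 25 (2012), 1169--1220.

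\bibitem[GLNS]{GLNS} G.~Gatewood, W.~Li, S.~Nedev and K.~Sanders. Spectral band degeneracies of photonic crystals on square lattices. arXiv:2611.40426.

\bibitem[GS]{GS} M.~Golubitsky and D.~G.~Schaeffer. {\it Singularities and Groups in Bifurcation Theory, Vol.~I}. Springer, 1985.

\bibitem[Ka]{Ka} T.~Kato. {\it Perturbation Theory for Linear Operators}, 2nd ed. Springer, 1976.

\bibitem[KMOW]{KMOW} R.~T.~Keller, J.~L.~Marzuola, B.~Osting and M.~I.~Weinstein. Spectral band degeneracies of $\frac\pi2$-rotationally invariant periodic Schr\"odinger operators. {\it Multiscale Model. Simul.} 16 (2018), 1684--1731; erratum, 2020. Revised version: arXiv:1802.06812.

\bibitem[Ku]{Ku} P.~Kuchment. An overview of periodic elliptic operators. {\it Bull. Amer. Math. Soc.} 53 (2016), 343--414.

\bibitem[LW]{LW} C.~Lyman and M.~I.~Weinstein. Existence and stability of Weyl points. arXiv:2610.40963.

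\bibitem[RS1]{RS1} M.~Reed and B.~Simon. {\it Methods of Modern Mathematical Physics I: Functional Analysis}. Academic Press, 1980.

\bibitem[RS4]{RS4} M.~Reed and B.~Simon. {\it Methods of Modern Mathematical Physics IV: Analysis of Operators}. Academic Press, 1978.

\bibitem[St]{St} G.~W.~Stewart. Error and perturbation bounds for subspaces associated with certain eigenvalue problems. {\it SIAM Rev.} 15 (1973), 727--764.

\end{thebibliography}
\end{document}
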